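\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{theorem}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vector fields on surfaces with $K^2\leq 4$ in char 2]{Vector fields on smooth canonically polarized surfaces with $K^2\leq 4$ in characteristic 2.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Tziolas on smooth canonically polarized surfaces $X$ in characteristic 2 with non smooth automorphism scheme, in a stronger and corrected form. If $K_X^2\leq 3$, then $X$ is unirational and simply connected and $\chi(\OO_X)=1$. If $K_X^2=4$, then $X$ is unirational and simply connected unless it is birationally an inseparable double cover of an Enriques surface with an \'etale K3 cover. The proof rests on one inequality and treats $\alpha_2$ and $\mu_2$ actions together. Two supplementary assertions of the original theorem are shown to be false by explicit examples, with $K_X^2=1$ and $K_X^2=4$.
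\end{abstract}

\maketitle

\section{Introduction}

A moduli stack is Deligne--Mumford only if the objects it parametrizes have no infinitesimal automorphisms. For smooth canonically polarized surfaces this condition is automatic in characteristic zero, but it can fail in positive characteristic~\cite{La83},~\cite{SB96}. One would therefore like to know which surfaces are responsible for the failure, beginning with those of small degree.

Let $X$ be a smooth canonically polarized surface over an algebraically closed field of characteristic 2 such that $\Aut(X)$ is not smooth. The main theorem of Tziolas~\cite[Theorem 1.2]{Tz14} consists of two principal assertions,
\begin{enumerate}
\item[(a)] if $K_X^2=2$ then $X$ is uniruled, and it is unirational and simply connected when $\chi(\OO_X)\geq 2$;
\item[(b)] if $K_X^2=1$ then $X$ is unirational and simply connected, and $p_g(X)\leq 1$;
\end{enumerate}
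and two supplements,
\begin{enumerate}
\item[(c)] if $K_X^2\leq 2$ then $X$ arises from a possibly singular ruled or rational surface as the quotient by a rational vector field;
\item[(d)] if $2\leq K_X^2\leq 4$ and $\mu_2\subset\Aut(X)$ then $X$ is uniruled and simply connected.
\end{enumerate}
We prove (a), (b) and the cases $K_X^2=2,3$ of (d), with stronger conclusions. The rest cannot be proved as stated: \emph{assertion {\rm(c)} and the case $K_X^2=4$ of {\rm(d)} are false}. We give a counterexample to each and determine exactly when each of them holds. Our main result is as follows.

\begin{theorem}\label{main}
Let $X$ be a smooth canonically polarized surface over an algebraically closed field of characteristic 2, with $K_X^2\leq 4$ and $\Aut(X)$ not smooth. Let $Y$ be the quotient of $X$ by any nonzero global vector field $D$ with $D^2=0$ or $D^2=D$. Then one of the following holds.
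\begin{enumerate}
\item $Y$ is rational, and $X$ is the quotient of a normal rational surface by a rational vector field.
\item The minimal resolution of $Y$ is a K3 surface, and $X$ is obtained from a normal rational surface by two successive quotients by rational vector fields.
\item $K_X^2=4$ and $Y$ is birational to an Enriques surface.
\end{enumerate}
The surface $X$ is unirational and $\pi_1^{et}(X)=\{1\}$, except in case {\rm(3)} when the Enriques surface has an \'etale K3 cover; then $\pi_1^{et}(X)=\mathbb{Z}/2\mathbb{Z}$. Moreover, $\chi(\OO_X)=1$ if $K_X^2\leq 3$, and $p_g(X)\leq 1$ if $K_X^2=1$.
\end{theorem}

\begin{corollary}
Let $X$ be a smooth canonically polarized surface in characteristic 2 with $K_X^2\leq 3$. If $\chi(\OO_X)\neq 1$, or $\pi_1^{et}(X)\neq\{1\}$, or $X$ is not unirational, then $\Aut(X)$ is smooth.
\end{corollary}

Assertion (c) holds in case (1). It always fails in case (2), by Proposition~\ref{not-ruled}, and Example~\ref{ex1} is a surface of this kind with $K_X^2=1$. The theorem shows that (c) becomes true if ``ruled or rational'' is replaced by ``unirational'', which is what the argument of~\cite{Tz14} yields for a K3 quotient. Assertion (d) holds, even without the hypothesis on $\mu_2$, outside the exceptional case of the theorem. Example~\ref{ex2} shows that the exceptional case occurs with a $\mu_2$ action.

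The closest earlier work is~\cite{Tz14} and its extension~\cite{Tz17} to other characteristics, which has a corrigendum~\cite{Tz18}. The later papers~\cite{Tz20} and~\cite{ST26} concern large characteristic and the Lie algebra of $\Aut(X)$, respectively. In~\cite{Tz14} and~\cite{Tz17} the actions of $\mu_2$ and $\alpha_2$ receive separate proofs. The argument of~\cite{Tz14} resolves the singularities of the vector field, identifies and counts the singular points of $Y$, and uses lifting to $W_2(k)$, a unirationality criterion for K3 surfaces from~\cite{SB96}, and a long analysis of the canonical pencil when $p_g(X)=2$. None of these steps is needed here.

Like~\cite{Tz14}, we follow Rudakov and Shafarevich~\cite{RS76} in studying $Y$ according to its Kodaira dimension. The simplification comes from computing with the second factor of the Frobenius morphism $X\to Y\to X$. This is a flat double cover of a smooth surface, whatever the singularities of $Y$ may be. Its structure is well known~\cite{Ek88}, and~\cite{Tz14} uses it to show that $Y$ is Gorenstein and to treat vector fields with isolated zeros. We use it to express the invariants of $Y$ through two integers $m$ and $n$. The nefness of an adjoint divisor, a standard device of adjunction theory, then gives
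\[
2n\leq K_X^2+3m,
\]
and for $K_X^2\leq 4$ very few possibilities remain.

Section~\ref{prelim} lists the general facts about surfaces that we use. No result of~\cite{Tz14} or of its sequels is assumed. Section~\ref{quot} establishes the inequality and Section~\ref{small} proves Theorem~\ref{main}. Section~\ref{examples}, on which the proof does not depend, contains the counterexamples.

\section{Preliminaries.}\label{prelim}

The base field $k$ is algebraically closed of characteristic 2 and surfaces are projective. A smooth surface is canonically polarized if its canonical divisor is ample. A surface is ruled if it is birational to $B\times\PP^1$ for a smooth curve $B$. Numerical equivalence is written $\equiv$, and $\rho$ is the Picard number.

\begin{fact}\label{fields}
If $X$ is smooth and canonically polarized, then $\Aut(X)$ is finite~\cite{ML78} with Lie algebra $H^0(T_X)$. So it is non smooth exactly when $X$ has a nonzero global vector field. There is then one with $D^2=0$ or $D^2=D$~\cite{RS76}, corresponding to a subgroup $\alpha_2$ or $\mu_2$.

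The quotient of a normal surface $V$ by a nonzero rational vector field $\delta$ is the normal surface with the same underlying space and structure sheaf $\OO_V\cap\ker\delta$. Its function field has index 2 in $k(V)$ if $\delta^2\in k(V)\delta$, and is $k(V)^2$ otherwise. Every finite purely inseparable morphism of degree 2 between normal surfaces is such a quotient~\cite{RS76}.
\end{fact}

\begin{fact}\label{top}
Finite purely inseparable surjections preserve $\rho$, $\pi_1^{et}$ and the \'etale Euler characteristic, which equals $c_2$ for a smooth surface~\cite{Mi80}. If $q$ is the dimension of the Albanese variety of a smooth surface $X$, Noether's formula reads
\begin{equation}\label{noether}
12\chi(\OO_X)=K_X^2+c_2(X)=K_X^2+2-4q+b_2(X).
\end{equation}
\end{fact}

\begin{fact}[{\cite[Chapters 3, 4]{Ba01}}]\label{res}
Let $g\colon Y'\to Y$ be the minimal resolution of a normal Gorenstein surface. Then $K_{Y'}^2\leq K_Y^2$ and $\chi(\OO_{Y'})\leq\chi(\OO_Y)$, and each of these is an equality exactly when $Y$ has canonical singularities. In that case the exceptional fibers are trees of smooth rational $(-2)$-curves, and each of these curves raises the Euler characteristic by one. The map $\pi_1^{et}(Y')\to\pi_1^{et}(Y)$ is always surjective, and it is bijective when the fibers are such trees.
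\end{fact}

\begin{fact}[{Cone theorem, \cite[Theorems 1.24, 1.28]{KM98}}]\label{cone}
Let $A$ be a nef $\mathbb{Q}$-divisor on a smooth surface $V$. If $K_V+A$ is not nef, then it is negative on a $(-1)$-curve, on a fiber of a $\PP^1$-bundle $V\to B$, or on a line in $V=\PP^2$.
\end{fact}

\begin{fact}[{Classification, \cite{BM76},~\cite{BM77},~\cite{Ba01}}]\label{class}
A smooth surface of Kodaira dimension $-\infty$ is ruled. If the base has genus $\gamma\geq 1$, then $\chi(\OO)=1-\gamma$ and $K^2\leq 8(1-\gamma)$. A smooth surface with $K\equiv 0$ is K3, Enriques, or abelian or (quasi-)hyperelliptic, according as $\chi(\OO)$ is $2$, $1$ or $0$. In the last case it contains no $(-2)$-curve. Rational and K3 surfaces are simply connected. An Enriques surface either has an \'etale K3 double cover, or is simply connected and unirational~\cite{Bl82}.
\end{fact}

\begin{fact}[{\cite[Proposition 1.1]{Li09}}]\label{h1}
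A minimal surface of general type with $K^2=1$ has $h^1(\OO)\leq 1$.
\end{fact}

\section{Invariants of quotients by $\alpha_2$ or $\mu_2$.}\label{quot}

In this section we compute the invariants of the quotient and prove two inequalities between them. Let $X$ be a smooth canonically polarized surface, put $K=K_X$, and let $D\neq 0$ be a global vector field with $D^2=0$ or $D^2=D$. Let $\Delta\geq 0$ be the divisorial part of its zero scheme, $\pi\colon X\to Y$ the quotient, and $g\colon Y'\to Y$ the minimal resolution.

Since $D$ kills squares, the absolute Frobenius of $X$ factors as
\[
X\xrightarrow{\ \pi\ }Y\xrightarrow{\ \nu\ }X,
\]
with both maps finite of degree 2. The map $\nu$ is $k$-linear only up to an automorphism of $k$, which affects neither intersection numbers nor dimensions of cohomology groups. Put $H=\nu^*K$. This is an ample Cartier divisor with $\pi^*H\sim 2K$.

\begin{proposition}\label{cover}
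The surface $Y$ is Gorenstein, and there is a divisor $L$ on $X$ with
\[
2L\sim K+\Delta,\qquad K_Y\sim\nu^*(K-L),\qquad \chi(\OO_Y)=\chi(\OO_X)+\chi(\OO_X(L)).
\]
Moreover there is an exact sequence
\begin{equation}\label{tangent}
0\to\nu^*\OO_X(-L)\to T_Y\to\nu^*\OO_X(\Delta)\to 0.
\end{equation}
\end{proposition}

\begin{proof}
A normal surface is Cohen--Macaulay, so $\nu$ is flat and $\nu_*\OO_Y/\OO_X$ is an invertible sheaf $\OO_X(L)$. This gives the formula for $\chi(\OO_Y)$. Locally $\OO_Y=\OO_X^2\oplus\OO_X^2z$ for a function $z$, where $\OO_X^2$ is the sheaf of squares. Thus $\nu$ presents $Y$ as the hypersurface $w^2=z$ over $X$, with $w$ a generator of $\OO_X(L)$. Hence $Y$ is Gorenstein, and adjunction gives $K_Y\sim\nu^*(K-L)$.

The hypersurface is singular over the zeros of $dz$, so these are isolated by normality. Another generator $w'=a+bw$ gives $z'=a^2+b^2z$ and $dz'=b^2dz$. Therefore the forms $dz$ generate a subsheaf $\OO_X(2L)\subset\Omega_X$. Since $Dz=0$, we obtain an exact sequence
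\[
0\to\OO_X(\Delta)\xrightarrow{\ D\ }T_X\xrightarrow{\ dz\ }\OO_X(-2L)
\]
whose last map is onto outside a finite set. Taking determinants gives $2L\sim K+\Delta$.

Finally, a vector field on $w^2=z$ consists of a section of $\nu^*T_X$ that kills $dz$ and an arbitrary value on $w$. By flatness these sections form $\nu^*\OO_X(\Delta)$, and $\partial/\partial w$ generates $\nu^*\OO_X(-L)$. This is~\eqref{tangent}.
\end{proof}

Define the integers
\[
m=K\cdot(K-L),\qquad n=2\chi(\OO_X)-\chi(\OO_Y).
\]
Riemann--Roch for $L$ gives $2n=L\cdot(K-L)$, that is, $(K-L)^2=m-2n$. As $\Delta\sim K-2(K-L)$, we find
\begin{gather}
K\cdot\Delta=K^2-2m,\qquad \Delta^2=K^2-8n,\label{onX}\\
H^2=2K^2,\qquad H\cdot K_Y=2m,\qquad K_Y^2=2m-4n.\label{onY}
\end{gather}
Note also that if $Y$ is smooth, then for every curve $C\subset Y$
\begin{equation}\label{even}
H\cdot C\geq 2.
\end{equation}
Indeed, $H\cdot C=K\cdot\pi^*C$ is positive and has the parity of $(\pi^*C)^2=2C^2$.

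\begin{proposition}\label{ineq}
We have $2n\leq K^2+3m$.
\end{proposition}

\begin{proof}
By~\eqref{onY} the claim is that $(K_Y+H)^2\geq 0$. This is clear if $\rho(Y)=1$, so let $\rho(Y)\geq 2$. We apply Fact~\ref{cone} to $K_{Y'}+g^*H$. A $(-1)$-curve is not contracted by $g$, so $g^*H$ has degree at least 1 on it. The surface $Y'$ is not $\PP^2$. If it is a $\PP^1$-bundle, then $Y'=Y$ by comparison of Picard numbers, and $H$ has degree at least 2 on a fiber by~\eqref{even}. Hence $K_{Y'}+g^*H$ is nef. It differs from $g^*(K_Y+H)$ by an exceptional divisor, so $0\leq(K_{Y'}+g^*H)^2\leq(K_Y+H)^2$.
\end{proof}

\begin{lemma}\label{pg0}
Let $q$ be the dimension of the Albanese variety of $X$. If $H^0(\omega_Y)=0$, then $\chi(\OO_Y)\leq 1-q$ and $n\geq 1$.
\end{lemma}

\begin{proof}
Since $\pi^*\nu^*$ is multiplication by 2, the map $\pi^*\colon\Pic^0(Y)\to\Pic^0(X)$ is onto on points. So $h^1(\OO_Y)\geq\dim\Pic^0(Y)\geq q$, and duality gives $\chi(\OO_Y)\leq 1-q$. If $q=0$, then $\chi(\OO_X)\geq 1$ by~\eqref{noether}, and so $n\geq 1$. If $q\geq 1$, then~\eqref{noether} gives $6n\geq K^2+b_2(X)+2q-4$. This is positive, because for $q=1$ the Albanese fibration forces $b_2(X)\geq 2$.
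\end{proof}

\section{Surfaces with vector fields and $K^2\leq 4$.}\label{small}

We keep the notation of Section~\ref{quot}. We first determine the possible quotients, then show that a K3 quotient is unirational, and finally deduce Theorem~\ref{main}.

\begin{theorem}\label{three}
Suppose that $K^2\leq 4$. Then
\begin{equation}\label{list}
m=0\ \text{ and }\ 0\leq 2n\leq K^2,\qquad\text{or}\qquad K^2=4,\ m=1\ \text{ and }\ n\in\{1,2\}.
\end{equation}
Moreover, one of the following holds.
\begin{enumerate}
\item $Y$ is rational.
\item $Y$ has canonical singularities and $Y'$ is a K3 surface.
\item $K^2=4$, $Y$ has canonical singularities and $Y'$ is birational to an Enriques surface.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m<0$, then $H\cdot K_Y<0$ and $H^0(\omega_Y)=0$. Lemma~\ref{pg0} and Proposition~\ref{ineq} then give $K^2\geq 2n-3m\geq 5$, which is excluded. If $m=0$, then $2n=-(K-L)^2\geq 0$ by the Hodge index theorem, and $2n\leq K^2$ by Proposition~\ref{ineq}.

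Let $m>0$. By~\eqref{onX}, $\Delta^2\neq 0$, so $\Delta\neq 0$ and $K\cdot\Delta>0$. Hence $m=1$ and $K\cdot\Delta=K^2-2\in\{1,2\}$. Every integral curve satisfies $C^2\geq -2-K\cdot C\geq -3(K\cdot C)^2$. Applying this to the components of $\Delta$, and the Hodge index theorem to $\Delta$, we get
\[
-3(K\cdot\Delta)^2\leq\Delta^2=K^2-8n\leq 1.
\]
For $K^2=3$ there is no solution, and for $K^2=4$ we get $n\in\{1,2\}$. This proves~\eqref{list}. We now distinguish two cases by the Kodaira dimension of $Y'$.

\medskip
\textbf{Case 1.} Suppose that $\kappa(Y')=-\infty$. We show that $Y$ is rational.

Otherwise $Y'$ is ruled over a curve $B$ of genus $\gamma\geq 1$. The induced map $X\dashrightarrow B$ is a morphism because $X$ is smooth, and it factors through $Y$ because $\OO_Y=\OO_X\cap k(Y)$. A general fiber of $Y\to B$ misses the singular points, so $K_Y$ has degree $-2$ on it and $H^0(\omega_Y)=0$. By Lemma~\ref{pg0}, $n\geq 1$ and $\chi(\OO_Y)\leq 1-\gamma=\chi(\OO_{Y'})$. By Fact~\ref{res} the singularities of $Y$ are canonical, and therefore
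\[
n=2\chi(\OO_X)+\gamma-1,\qquad 2m-4n=K_{Y'}^2\leq 8(1-\gamma).
\]
Thus $\gamma-1$ has the parity of $n\in\{1,2\}$ and $0\leq\gamma-1\leq n/2$. This forces $n=2$, $\gamma=1$ and $\chi(\OO_X)=1$, and then $K^2=4$ by~\eqref{list}.

Noether's formula now gives $c_2(X)=8$ and $c_2(Y')=8-2m$. The difference $c_2(Y')-c_2(X)$ is the number of $g$-exceptional curves. So $m=0$ and $Y$ is smooth, with $K_Y^2=-8$ and $\rho(Y)=10$. By~\eqref{even} and Fact~\ref{cone}, $K_Y+\frac12H$ is nef. But its square is $-8+0+2<0$ by~\eqref{onY}, a contradiction.

\medskip
\textbf{Case 2.} Suppose that $\kappa(Y')\geq 0$. We show that (2) or (3) holds.

Let $\phi\colon Y'\to Z$ be the map to the minimal model, a composition of $r$ blow ups. Write $K_{Y'}=\phi^*K_Z+E_1+\dots+E_r$, where the $E_i$ are the total transforms of the exceptional curves. Each $E_i$ contains a $(-1)$-curve, so $g^*H\cdot E_i\geq 1$. Since $K_Z$ is nef, and $n\geq m$ by~\eqref{list},
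\[
2m=g^*H\cdot K_{Y'}\geq r=K_Z^2-K_{Y'}^2\geq -K_Y^2=4n-2m\geq 2m.
\]
Equality holds throughout. Hence $n=m$, $r=2m$, $K_{Y'}^2=K_Y^2$, and $K_Z^2=g^*H\cdot\phi^*K_Z=0$. So the singularities of $Y$ are canonical, $K_Z\equiv 0$ by the Hodge index theorem, and
\[
\chi(\OO_Z)=\chi(\OO_Y)=2\chi(\OO_X)-m.
\]
If $m=1$, then $K^2=4$ and $\chi(\OO_Z)$ is odd, so $Z$ is an Enriques surface. If $m=0$, then $Y'=Z$ and $\chi(\OO_Z)$ is $0$ or $2$. If it were $0$, then $Z$ would contain no $(-2)$-curve. Then $Y=Z$ and $c_2(X)=c_2(Z)=0=\chi(\OO_X)$, which gives $K^2=0$. Therefore $Y'$ is a K3 surface.
\end{proof}

The next result takes the place of Shepherd-Barron's unirationality criterion. The idea of producing vector fields on a K3 surface from its singular points is his~\cite{SB96}, and the local freeness of the tangent sheaf of $w^2=z$ is known; see~\cite{EHS12},~\cite{Sch21}. The sequence~\eqref{tangent} lets us do the count without knowing the singularities.

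\begin{proposition}\label{k3}
In case {\rm(2)} of Theorem~\ref{three} there is a purely inseparable morphism of degree 2 from $Y$ onto a rational surface $S$.
\end{proposition}

\begin{proof}
Here $\omega_Y\cong\OO_Y$, so $L\equiv\Delta\equiv K$. By~\eqref{tangent} and Riemann--Roch on $Y'$, the sheaf $T_Y$ is locally free of rank 2 with
\[
\chi(T_Y)=(2+L^2)+(2+\Delta^2)=4+2K^2\geq 6.
\]
Its determinant is trivial, so it is self dual and $h^2(T_Y)=h^0(T_Y)$. Therefore $h^0(T_Y)\geq 3$. Any two global sections are proportional over $k(Y)$, since otherwise their wedge product would be a nonzero constant, giving $T_Y\cong\OO_Y^{\oplus 2}$ and $h^0(T_Y)=2$.

Let $\delta$ be a nonzero section. Then $\delta^2\in k(Y)\delta$, so the quotient $\sigma\colon Y\to S$ by $\delta$ has degree 2. The divisor $\Gamma$ of zeros of $\delta$ is nonzero, or else every section would be a constant multiple of $\delta$. Outside a finite set we have $\sigma^*K_S\sim K_Y-\Gamma\sim-\Gamma$, by~\cite{RS76} or by the local computation of Proposition~\ref{cover}. Hence no positive multiple of $K_S$ is effective and $S$ is ruled. A K3 surface dominates no irrational curve, so $S$ is rational.
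\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The vector field $D$ exists by Fact~\ref{fields}, and Theorem~\ref{three} gives the three cases. The extension $k(X)\subset k(Y)^{1/2}$ has degree 2, so $X$ is unirational whenever $Y$ is. In case (1) the field $k(Y)^{1/2}$ is rational. In case (2) Proposition~\ref{k3} provides a further extension $k(Y)^{1/2}\subset k(S)^{1/4}$ of degree 2 with $k(S)^{1/4}$ rational. By Fact~\ref{fields} this proves the statements about quotients by rational vector fields, and the unirationality of $X$ in these two cases. The group $\pi_1^{et}(X)=\pi_1^{et}(Y)$ is a quotient of $\pi_1^{et}(Y')$, and equals it in case (3). Fact~\ref{class} now gives the statements about $\pi_1^{et}(X)$, and about unirationality in case (3).

Suppose that $K^2\leq 3$. Then $m=0$ and $n\leq 1$ by~\eqref{list}. From $H\cdot K_Y=0$ we get $h^0(\omega_Y)\leq 1$, so $2\chi(\OO_X)=\chi(\OO_Y)+n\leq 3$. Since $X$ is unirational, $q=0$ and $\chi(\OO_X)\geq 1$ by~\eqref{noether}. Thus $\chi(\OO_X)=1$. If $K^2=1$, then $p_g(X)=h^1(\OO_X)\leq 1$ by Fact~\ref{h1}.
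\end{proof}

\section{Examples.}\label{examples}

In this section we show that assertions (c) and (d) of the introduction do need correction.

\begin{proposition}\label{not-ruled}
In case {\rm(2)} of Theorem~\ref{main}, $X$ is not birational to the quotient of a ruled surface by a rational vector field.
\end{proposition}

\begin{proof}
Suppose that it is, and choose a smooth model $R$ of the ruled surface with a morphism $\psi\colon R\to X$ and a ruling. Since $X$ is not ruled, $\psi$ has degree 2 by Fact~\ref{fields}. The subsheaf $\OO_X(2L)\subset\Omega_X$, generated by the forms $dz$ of Proposition~\ref{cover}, is ample because $L\equiv K$. On a general fiber of the ruling, $\Omega_R$ is an extension of $\OO(-2)$ by $\OO$. Hence $\psi^*\OO_X(2L)\to\Omega_R$ is zero, which means that $z$ is a square in $k(R)$. So $k(Y)=k(X)^2(z)\subset k(R)^2$, and equality holds since both fields have degree 2 over $k(X)^2$. Then $Y$ is ruled, a contradiction.
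\end{proof}

Both examples come from the usual construction of inseparable double covers, in the following form.

\begin{lemma}\label{build}
Let $V$ be a smooth surface containing a smooth curve $C$ and smooth rational $(-2)$-curves $N_i$, all pairwise disjoint, and put $\Sigma=C+\sum N_i$. Suppose that
\begin{enumerate}
\item some $u\in k(V)^*$ has divisor congruent to $\Sigma$ modulo $2$;
\item some vector field $v$, regular on $V\setminus\Sigma$, satisfies $v(u)=u$;
\item $A=2K_V+C$ has $A^2>0$ and is positive on every integral curve other than the $N_i$.
\end{enumerate}
Then $k(V)(\sqrt u)$ is the function field of a smooth canonically polarized surface $X$ with $K_X^2=\frac12A^2$ and $\pi_1^{et}(X)=\pi_1^{et}(V)$. It has a $\mu_2$ action with quotient birational to $V$.
\end{lemma}

\begin{proof}
Locally $\Sigma$ has an equation $e$ which is $u$ times a square. The hypersurfaces $w^2=e$ glue to a cover $\pi\colon X'\to V$, on which $D=w\,\partial/\partial w$ is a global vector field with $D^2=D$. The form $de$ has no zeros on $\Sigma$ because $\Sigma$ is smooth, and none elsewhere because $v(e)=e$. So $X'$ is smooth, and $K_{X'}\equiv\pi^*(K_V+\frac12\Sigma)$. The curves $\frac12\pi^*N_i$ are disjoint $(-1)$-curves. Let $X$ be their contraction. Then $D$ is regular on $X$ outside a finite set, hence everywhere. The pullback of $K_X$ to $X'$ is numerically $\frac12\pi^*A$, so $K_X^2=\frac12A^2$ and $K_X$ is ample by Nakai's criterion. Finally $\pi_1^{et}(X)=\pi_1^{et}(X')=\pi_1^{et}(V)$.
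\end{proof}

\begin{example}\label{ex1}
We construct a surface with $K_X^2=1$ and a K3 quotient, which contradicts (c) by Proposition~\ref{not-ruled}. It is an explicit instance, in degree 1, of Shepherd-Barron's construction from del Pezzo surfaces~\cite[Theorem 5.2]{SB96}, as that construction is described in~\cite{Tz14}.

Let $Y\subset\PP(1,1,1,3)$, with coordinates $s,t,z,y$, be the double plane
\[
y^2+(s^3+t^3)y=z^6+stz^4+s^6.
\]
Its singular points lie over the three concurrent lines $s^3+t^3=0$. Over $s=t=0$ there is one, with tangent cone $(y+1)^2+st$ in the chart $z=1$. For $s=1$ and $t^3=1$ the equation becomes
\begin{equation}\label{double}
(y+z^3+t^2z^2+1)^2=0,
\end{equation}
and the singular points are given by $y=tz^4$ and $tz^4+z^3+t^2z^2+1=0$. This quartic in $z$ has four distinct nonzero roots. In coordinates $\bar y,\bar t,\bar z$ centered at such a point, the tangent cone is the smooth conic $\bar y^2+t^2\bar t\bar y+ty\bar t^{\,2}+z^4\bar z^2$. So $Y$ has exactly 13 singular points, all of type $A_1$, and its minimal resolution $V$ is a K3 surface with exceptional curves $N_1,\dots,N_{13}$.

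The curve $C=\{z=0\}$ is smooth, misses the singular points and is ample on $Y$, with $C^2=2$. Put
\[
u=z(s^3+t^3)/s^4,\qquad v=z\,\partial/\partial z.
\]
By~\eqref{double}, each of the three lines pulls back to twice a curve plus five of the $N_i$, one of which is common to all three. Hence $\dv(u)$ is congruent to $C+\sum N_i$ modulo 2. The equation of $Y$ is even in $z$, so $v$ is a vector field on $Y$, and $v(u)=u$. Lemma~\ref{build} gives the required surface $X$. By Theorem~\ref{main} it is a simply connected numerical Godeaux surface with $\mu_2\subset\Aut(X)$. Whether such surfaces can have vector fields is asked in~\cite{Tz14}.
\end{example}

\begin{example}\label{ex2}
We construct a surface with $K_X^2=4$, $\mu_2\subset\Aut(X)$ and $\pi_1^{et}(X)=\mathbb{Z}/2\mathbb{Z}$, which contradicts (d). Double covers of nodal Enriques surfaces, as in the work of Keum and Naie~\cite{Na94}, and branch curves with infinitely near triple points are familiar tools in characteristic zero. We use an inseparable version of them.

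\textbf{Step 1.} \emph{The Enriques surface.} Fix $\zeta\in k$ with $\zeta^2+\zeta+1=0$. Let $x,y,t$ be affine coordinates on $(\PP^1)^3$, and put $s=x+y$, $\xi=x^2+x$, $\eta=y^2+y$ and
\[
f=\xi\eta+\zeta\xi+x^2+y+1=1+s+\zeta^2\xi+\xi(\xi+s+s^2).
\]
Let $W$ be the surface of tridegree $(2,2,2)$ given by
\[
f\cdot(t^2+t)=\zeta s.
\]
We have $f_x=\eta+\zeta$ and $f_y=\xi+1$. Where $\xi=1$ we have $f=(s+\zeta)^2$, and $f=0$ there forces $\eta=0$. So the curve $f=0$ is smooth in the affine plane. As a form of bidegree $(2,2)$, $s$ vanishes on $y=\infty$, on $x=\infty$ and on the diagonal. The curve $f=0$ meets these where $\xi=0$, where $\eta=\zeta^2$, and where $\xi^2+\zeta^2\xi+1=0$, respectively. This gives $2+2+4$ distinct points $p_1,\dots,p_8$, so all the intersections are transversal and $f=0$ is smooth everywhere.

For $t\neq\infty$, $W$ is \'etale over the blow up of $(\PP^1)^2$ at the $p_i$, and its section by $t=\infty$ is the smooth curve $f=0$. So $W$ is a smooth K3 surface. The involution $\tau(x,y,t)=(x+1,y+1,t+1)$ preserves $f$, $s$ and $W$, and its only fixed point $(\infty,\infty,\infty)$ is not on $W$. Hence $Z=W/\tau$ is an Enriques surface with $\pi_1^{et}(Z)=\mathbb{Z}/2\mathbb{Z}$.

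\textbf{Step 2.} \emph{Curves on $W$.} Let $N_i=\{p_i\}\times\PP^1$ for $i\leq 8$, and let $F$ and $G$ be the fibers $x=\infty$ and $y=\infty$. With $S=\{y=\infty,\ t=1\}$ we have
\begin{equation}\label{divf}
G=S+\tau S+N_1+N_2,\qquad \dv(f)=\sum_{i\leq 8}N_i+2\{t=\infty\}-2F-2G.
\end{equation}
The fibers $x=\zeta$ and $x=\zeta^2$, where $\xi=1$, have the equation
\[
\big((s+\zeta)t+s\big)\big((s+\zeta)t+\zeta\big)=0.
\]
Call the two components over $x=\zeta$, in this order, $N_9$ and $N^*$, and put $N_{10}=\tau N_9$. No $p_i$ has $\xi=1$, so $N_1,\dots,N_{10}$ are disjoint $(-2)$-curves. Of these, $S$ meets exactly $N_1,N_2,N_9$, once each. Also $S^2=-2$ and $S\cdot F=1$.

Let $h=ft^2+x^2$. By~\eqref{divf} its poles are bounded by $2F+2S+N_1+N_2$, because $t$ vanishes on $\tau S$. Where $\xi=1$ we have $h=((s+\zeta)t+x)^2$, so $h$ vanishes on $N^*$. Thus
\[
B=\dv(h)+2F+2S+N_1+N_2-N^*\ \sim\ F+2S+N_1+N_2+N_9
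\]
is effective. From the right hand side, $B\cdot S=B\cdot N_i=0$ for all $i$ and $B\cdot F=2$. Hence $B$ is nef and $B^2=2$. Moreover
\begin{equation}\label{sum}
B+\tau B\sim 2F+2G+N_9+N_{10}.
\end{equation}
This class has square 20, so $B\cdot\tau B=8$. It is positive on every integral curve other than $N_1,\dots,N_{10}$, since the projection to the $(x,y)$-plane contracts only $N_1,\dots,N_8$.

\textbf{Step 3.} \emph{The singularities of $B+\tau B$.} At $P=(0,0,0)$ the functions $x$ and $z=f+1$ are local coordinates on $W$. Give them weights 1 and 2. We have
\[
z=s+\zeta^2\xi+\xi(\xi+s+s^2),\qquad s=\zeta^2(1+z)(t^2+t).
\]
Modulo terms of weight at least 2 these relations give $s=\zeta^2x$ and $t=x$. Modulo weight at least 3 they then give $t+x=\zeta z+\zeta^2x^2$. Since $h=zt^2+(t+x)^2$ and $\tau^*h=h+z$, the terms of lowest weight of $h$ and $\tau^*h$ are
\begin{equation}\label{triple}
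\zeta^2(z+x^2)(z+\zeta^2x^2)\qquad\text{and}\qquad z.
\end{equation}
So $B$ has a tacnode at $P$, with both branches transversal to $x=0$, and it meets $\tau B$ there with multiplicity 4.

We claim that $B$ is integral. At $(\zeta^2,0,\zeta^2)\in W$ the functions $x+\zeta^2$ and $y$ are local coordinates, $dh=t^2df\neq 0$, and $h$ restricts to $y^2$ on the fiber $x=\zeta^2$. So the component $\Gamma$ of $B$ through this point has $\Gamma\cdot F=2$, and $B-\Gamma$ is contained in fibers of $x$. The tacnode therefore lies on $\Gamma$, whence $p_a(\Gamma)\geq 2$ and $\Gamma^2\geq 2$. From $2=B^2\geq B\cdot\Gamma\geq\Gamma^2$ we get $B\cdot(B-\Gamma)=(B-\Gamma)^2=0$, and $B=\Gamma$ by the Hodge index theorem.

It follows that $B$ misses the $N_i$. As $p_a(B)=2$, it is smooth away from $P$. As $B\cdot\tau B=8$, it meets $\tau B$ only at $P$ and $\tau P$. Hence its image $\bar B\subset Z$ has $\bar B^2=10$ and a single singular point, described by~\eqref{triple}. It is disjoint from the five $(-2)$-curves which are the images of the $N_i$.

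\textbf{Step 4.} \emph{The cover.} The form $dx\wedge dy/f$ generates $\omega_W$. Define a function $u$ and a rational vector field $v$ by
\[
u=(\xi+1)\,f\,h\,\tau^*h,\qquad d\varphi\wedge\frac{df}{f}=v(\varphi)\,\frac{dx\wedge dy}{f}\quad(\varphi\in k(W)).
\]
Both are $\tau$-invariant. By~\eqref{divf}, $df/f$ and hence $v$ are regular outside $N_1,\dots,N_8$. We have $v(f)=v(h)=v(\tau^*h)=0$ and $v(\xi+1)=v(x)=f_y=\xi+1$, so $v(u)=u$. Since $\dv(\xi+1)=N_9+N^*+N_{10}+\tau N^*-2F$, the divisor of $u$ is congruent to $B+\tau B+\sum_{i\leq 10}N_i$ modulo 2.

Let $V\to Z$ be the blow up of the singular point of $\bar B$, followed by that of the infinitely near triple point. The exceptional curves are a $(-2)$-curve $N_0$ and a $(-1)$-curve $E$. By~\eqref{triple} the strict transform $C$ of $\bar B$ is smooth, with $C\cdot N_0=0$, $C\cdot E=3$ and $C^2=10-9-9=-8$. The orders of $u$ along $N_0$ and $E$ are 3 and 6. Near $E\setminus N_0$ we have the coordinates $x$ and $z/x^2$, in which $v=(\xi+1)\,\partial/\partial x$ is regular. So conditions (1) and (2) of Lemma~\ref{build} hold for $C$, $N_0$ and the five $(-2)$-curves from $Z$.

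Finally $A=2K_V+C\equiv 2N_0+4E+C$ satisfies $A\cdot E=1$, $A\cdot C=4$ and $A^2=8$. By~\eqref{sum}, every integral curve other than $C$, $E$ and the six $(-2)$-curves meets $N_0\cup E\cup C$. So condition (3) holds too. The resulting surface $X$ has $K_X^2=4$, a $\mu_2$ action and $\pi_1^{et}(X)=\mathbb{Z}/2\mathbb{Z}$.
\end{example}

\end{document}
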